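\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\BB}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
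\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Wellposedness and bounded Fokas diagonalization\\ of linear evolution equations on finite networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the wellposed problems for linear evolution equations of any spatial order $n\geq2$ on a network of finite intervals, with arbitrary linear boundary and interface conditions and bounded measurable lower order coefficients.
Wellposedness in $\mathrm L^2$ is equivalent to each of the following: an estimate on the first power of the resolvent; an inequality for the finite characteristic matrix; Fokas diagonalization by a transform pair that is bounded between $\mathrm L^2$ spaces; an energy inequality in an equivalent inner product.
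Thus the Kreiss matrix theorem, which is false for general Hilbert space operators, holds for these differential operators.
Every wellposed problem has a bounded holomorphic functional calculus, whether or not its eigenfunction expansions converge.
Weak Birkhoff regularity is always necessary for wellposedness, and is sufficient for parabolic equations.
For dispersive equations there is no algebraic test: we exhibit an Airy equation on two coupled loops which is wellposed exactly when the continued fraction of the ratio of their lengths ends in $1,1,1,\ldots$.
\end{abstract}

\subsection*{MSC2020 classification}
35G16 (primary). 34B45, 35C15, 47A60, 47D06 (secondary).

\subsection*{Keywords}
Unified transform method, Interface problem, Wellposedness, Kreiss matrix theorem, Functional calculus, Birkhoff regularity.

\tableofcontents

\section{Introduction}

For constant coefficient evolution equations without boundaries, wellposedness in $\mathrm L^2$ was settled by Kreiss~\cite{Kre1959}.
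The Fourier transform reduces the equation to a family of matrices, and the Kreiss matrix theorem then says that a bound on the solution, a bound on the resolvent, and the existence of an energy are equivalent.
On an interval or a network the Fourier transform is unavailable.
Eigenfunctions cannot replace it, since their expansions may diverge even for very simple third order problems~\cite{Jac1915}.

The Fokas transform method provides a substitute.
Aitzhan, Bhandari and Smith~\cite{ABS2022} expressed that method, for networks of finite intervals, as a transform pair which diagonalizes the spatial operator up to a remainder.
They assumed both that a solution exists and that certain contour integrals vanish.
They left open whether the success of the method is equivalent to wellposedness in general, how it is related to Birkhoff regularity, and whether the diagonalization yields a functional calculus.
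We answer these questions in the setting of $\mathrm L^2$.

\subsection{Interface differential operators}

Fix integers $m\geq1$ and $n\geq2$ and lengths $\ell_1,\ldots,\ell_m>0$, and put $N=mn$.
Let $H=\bigoplus_r\mathrm L^2(0,\ell_r)$, let $\Phi=\bigoplus_r\mathrm W^{n,2}(0,\ell_r)$, and write $D=-\ri\partial_x$.
The formal operator is $\cA=\cA_0+V$, where
\begin{equation}\label{eqn:formal}
(\cA_0\phi)_r=a_rD^n\phi_r,\qquad (V\phi)_r=\sum_{j=0}^{n-2}c_{r,j}D^j\phi_r,\qquad c_{r,j}\in\mathrm L^\infty(0,\ell_r).
\end{equation}
The constants $a_r\neq0$ satisfy $\Re(a_r\xi^n)\geq0$ for all real $\xi$.
The functions $c_{r,j}$ are complex valued, with no sign or symmetry condition.

The \emph{boundary values} of $\phi\in\Phi$ are the $2N$ numbers $\phi_r^{(j)}(0)$ and $\phi_r^{(j)}(\ell_r)$ with $0\leq j<n$.
Let $\BB:\Phi\to\CC^N$ consist of any $N$ independent linear combinations of them.
The operator $A$ is the restriction of $\cA$ to $\Phi_\BB=\{\phi\in\Phi:\BB\phi=0\}$.
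It is closed and densely defined in $H$.
This class contains the spatial parts of all the problems in~\cite{ABS2022}, realized in $\mathrm L^2$.
We have included the constants $a_r$ in the operator, so that $A$ is the operator written there as $\mathbf a\circ L$.

\subsection{Initial interface value problems}

The initial interface value problem (IIVP) is
\begin{equation}\label{eqn:IIVP}
\partial_tq+\cA q=0,\qquad \BB q(t)=0,\qquad q(0)=Q.
\end{equation}
It is \emph{wellposed} if $-A$ generates a strongly continuous semigroup $T(t)$ on $H$.
We write $\Sigma$ for the spectrum of $-A$, and $R(s)=(s+A)^{-1}$.
The \emph{resolvent condition} with abscissa $\omega\in\RR$ is that, for some $C$,
\begin{equation}\label{eqn:Kreiss}
s\notin\Sigma\quad\text{and}\quad\|R(s)\|\leq\frac{C}{\Re s-\omega}\qquad\text{whenever }\Re s>\omega.
\end{equation}
The following is the diagonalization property of~\cite{ABS2022,Smi2022}, with the further demand that the transforms be bounded.

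\begin{defn}\label{defn:Fokas}
A \emph{bounded Fokas diagonalization} of $A$ consists of a contour $\Gamma$ lying in some left half plane, a weighted space $\cK=\mathrm L^2(\Gamma;\CC^N)$, and bounded operators $\cF:H\to\cK$ and $\cF^{-1}:\cK\to H$ with the following properties.
\begin{enumerate}
\item[(i)] $\cF^{-1}[F]=\frac1{2\pi\ri}\int_\Gamma U(s)F(s)\dd s$, where $U(s)$ maps $\CC^N$ into $\ker(s+\cA)$.
\item[(ii)] $\cF^{-1}[\cF[f]]=f$ for all $f\in H$.
\item[(iii)] For $\phi\in\Phi_\BB$, we have $\cF[A\phi](s)=-s\cF[\phi](s)+\cR[\phi](s)$, where the remainder $\cR[\phi]$ depends only on the boundary values of $\phi$.
For all $t>0$ and all $q\in\mathrm C([0,t];\Phi_\BB)\cap\mathrm C^1([0,t];H)$,
\begin{equation}\label{eqn:remainder}
\cF^{-1}\left[\int_0^t\re^{s(t-\tau)}\cR[q(\tau)](s)\dd\tau\right]=0.
\end{equation}
\end{enumerate}
\end{defn}

Here a contour is a locally finite union of oriented smooth arcs, and the integral in (i) is the limit in $H$ of its truncations.
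The symbol $\cF^{-1}$ denotes only a left inverse.
Integration by parts shows that the bracket in equation~\eqref{eqn:remainder} equals
\begin{equation}\label{eqn:parts}
\re^{st}\cF[q(0)]-\cF[q(t)]+\int_0^t\re^{s(t-\tau)}\cF[q'(\tau)+Aq(\tau)]\dd\tau,
\end{equation}
so it does belong to $\cK$.

\subsection{Survey of wellposedness criteria}

\subsubsection{Transform criteria}
Pelloni~\cite{Pel2004} classified two point problems with simple separated boundary conditions.
Smith~\cite{Smi2012} gave a decay criterion for arbitrary two point conditions when $V=0$.
In that literature, wellposedness means existence and uniqueness of a smooth solution, with no claim of continuous dependence; see~\cite{PS2013}.
The spectral interpretation of the method was developed in~\cite{FS2016,ABS2022,Smi2022}.
Norm estimates have been derived from the method for particular equations and boundary conditions; see~\cite{OMK2025} and its references.

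\subsubsection{Energy and basis criteria}
Vertex conditions that give contraction semigroups have been described for many operators, including the Airy operator~\cite{MNS2018,AM2024}.
Jagt and Peet~\cite{JP2026} obtain sufficient conditions for wellposedness by searching for an equivalent inner product.
Birkhoff regular two point operators have Riesz bases of invariant subspaces of bounded dimension~\cite{Shk1979}, and for them a Kreiss theorem can be deduced from the matrix case.
Hussein, Krej\v{c}i\v{r}\'ik and Siegl~\cite{HKS2015} study bases and similarity for nonselfadjoint Laplacians on graphs, and Hussein~\cite{Hus2020} characterizes similarity to a selfadjoint operator on star graphs of half lines.
Our arguments use neither dissipativity nor a basis.

\subsubsection{Resolvent criteria}
For general Hilbert space operators, condition~\eqref{eqn:Kreiss} does not imply $\|T(t)\|\leq C\re^{\omega t}$~\cite{EZ2006}.
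Linear resolvent growth fails to imply similarity to a normal operator even for rank one perturbations of unitary operators~\cite{NT2002}.
For two point operators, Minkin~\cite{Min2006} and Shiryaev and Shkalikov~\cite{SS2007} identified Birkhoff regularity with minimal resolvent growth.
The necessity of weak regularity below is a network counterpart of their result.
For matrices, Miller~\cite{Mil1968} and Jin~\cite{Jin2022} showed that the resolvent condition also controls the resolvent in parts of the left half plane.
A local version of that principle is central to our proof.

\subsection{Aims \& layout of this work}
Our aim is a necessary and sufficient condition for wellposedness of IIVP~\eqref{eqn:IIVP}, together with a transform pair that solves every wellposed problem.
In~\S\ref{sec:Matrix} we translate the resolvent condition into a matrix inequality, and in~\S\ref{sec:Continuation} we continue that inequality across the imaginary axis.
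The transform pair is constructed in~\S\ref{sec:Pair}.
The diagonalization and functional calculus appear in~\S\ref{sec:Diag}, and the main theorems are proved in~\S\ref{sec:Method}.
In~\S\ref{sec:Explicit} we evaluate the criterion for several classes of problems.
The third order problem used as an illustration in~\cite{ABS2022} is followed through examples~\ref{eg:1} and~\ref{eg:2}.

\subsection{Summary of results}
Two $N\times N$ matrices are defined in~\S\ref{sec:Matrix}.
The \emph{scattering matrix} $S$ is an explicit rational function of $s^{1/n}$, determined by $\BB$ and the $a_r$.
The operator is \emph{weakly regular} if $S$ exists and is bounded at infinity.
The \emph{transmission matrix} $Z$ describes propagation along the edges; when $V=0$, it is a diagonal matrix of exponentials.

\begin{thm}\label{thm:Main}
The following are equivalent.
\begin{enumerate}
\item[(a)] IIVP~\eqref{eqn:IIVP} is wellposed.
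\item[(b)] Resolvent condition~\eqref{eqn:Kreiss} holds for some $\omega$.
\item[(c)] $A$ is weakly regular and there is $C>0$ such that, for $\Re s\geq C$, the matrix $I-SZ$ is invertible with
\[
\bigl\|(I-SZ)^{-1}\bigr\|\leq C\left(1+\frac{|s|^{1-1/n}}{\Re s}\right).
\]
\item[(d)] $A$ has a bounded Fokas diagonalization.
\item[(e)] For some $\omega$ and some equivalent inner product on $H$,
\begin{equation}\label{eqn:energy}
\Re\langle A\phi,\phi\rangle_*\geq-\omega\|\phi\|_*^2\qquad\text{for all }\phi\in\Phi_\BB.
\end{equation}
\end{enumerate}
\end{thm}

The hard implications start from (b), and they hold with no loss in the abscissa.

\begin{thm}\label{thm:Sharp}
Suppose that condition~\eqref{eqn:Kreiss} holds.
Then, with the same $\omega$, we have $\|T(t)\|\leq C\re^{\omega t}$, and inequality~\eqref{eqn:energy} holds in an equivalent inner product.
For each $\epsilon\in(0,1]$, there is a bounded Fokas diagonalization with contour in the half plane $\Re s<\omega+\epsilon$, such that
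\[
g(-A)f:=\cF^{-1}\bigl[g\,\cF[f]\bigr]
\]
extends the rational functional calculus to an algebra homomorphism on the bounded holomorphic functions $g$ in that half plane.
It satisfies $\|g(-A)\|\leq C\sup|g|$, with $C$ independent of $\epsilon$.
For every $Q\in H$, the solution of IIVP~\eqref{eqn:IIVP} is $q(t)=\cF^{-1}[\re^{st}\cF[Q]]$.
\end{thm}

Consequently, the eigenvalues determine the growth rate of every wellposed problem (corollary~\ref{cor:Growth}), and linear resolvent growth characterizes similarity to a selfadjoint operator (corollary~\ref{cor:Similar}).
Theorem~\ref{thm:Explicit} reduces condition (c) to weak regularity for parabolic equations.
When $V=0$, it also identifies the boundary conditions that are wellposed for all edge lengths.
Theorem~\ref{thm:Airy} shows that, for other boundary conditions, wellposedness can depend on Diophantine properties of the lengths.

\subsubsection*{Notational conventions}
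The open disc with centre $p$ and radius $\varrho$ is $\DD(p,\varrho)$.
The least singular value of a matrix $P$ is $\varsigma(P)$.
Positive constants $c,C$ may change from line to line, but never depend on $s$ or $\epsilon$.
The notation $f\asymp g$ means $cg\leq f\leq Cg$.
The natural local scale in the spectral plane is
\[
\delta=\delta(s)=(1+|s|)^{1-1/n}.
\]

\section{The characteristic matrix}\label{sec:Matrix}

\subsection{Splitting the boundary values}\label{ssec:Split}

A \emph{splitting} is a pair of maps $\alpha,\beta:\Phi\to\CC^N$ such that $(\alpha\phi,\beta\phi)$ is an invertible linear function of the boundary values of $\phi$.
It is \emph{solvable at $s$} if the problem
\[
(s+\cA)\phi=f,\qquad\alpha\phi=v
\]
has a unique solution for all $f\in H$ and $v\in\CC^N$.
Since $s+\cA:\Phi\to H$ is onto and has an $N$ dimensional kernel, uniqueness is enough.
For the same reason, $s+A$ is invertible whenever it is injective.
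For a solvable splitting, we write
\[
\phi=Gf+Uv,\qquad E=\beta G,\qquad Z=\beta U.
\]
The map $U$ is injective.
The map $E$ is surjective, because the boundary values of a function in $\Phi$ can be prescribed freely.

Write $\BB=M_\alpha\alpha+M_\beta\beta$, so that $(M_\alpha:M_\beta)$ has rank $N$.
Then $\BB(Gf+Uv)=Mv+M_\beta Ef$, where $M=M_\alpha+M_\beta Z$ is the \emph{characteristic matrix}.
Hence $s\in\Sigma$ exactly when $\det M=0$, and otherwise
\begin{equation}\label{eqn:Krein}
R(s)=G+UXE,\qquad X=-M^{-1}M_\beta.
\end{equation}
The same formula applies with any other $N$ boundary forms in place of $\BB$.

In the \emph{Cauchy splitting}, $\alpha$ lists the boundary values at the left ends and $\beta$ lists those at the right ends.
It is solvable everywhere, and $G,U,E,Z$ are entire.
By compactness, for this splitting and for $s$ in a bounded set, $\|UYE\|\asymp\|Y\|$ for all $N\times N$ matrices $Y$.
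At large $s$ we need other splittings.

\subsection{Channels and orientations}

Let $\rho^n=s\neq0$.
A \emph{channel} is a pair $k=(r,\kappa)$ with $a_r\kappa^n=-1$, and its wavenumber is $\mu_k=\kappa\rho$.
There are $N$ channels, and a change in the branch of $\rho$ only relabels them.
The \emph{amplitudes} of $\phi\in\Phi$ are the functions $w_k$ given by the first of the equivalent formulae
\begin{equation}\label{eqn:amplitudes}
w_k=\frac1n\sum_{j=0}^{n-1}\mu_k^{-j}D^j\phi_r,\qquad\qquad D^j\phi_r=\sum_{k=(r,\kappa)}\mu_k^jw_k\quad(0\leq j<n).
\end{equation}
If $g=(s+\cA_0)\phi$, then a telescoping sum gives $(D-\mu_k)w_k=-\mu_kg_r/(ns)$.

An \emph{orientation} assigns to each channel an entrance $x_k\in\{0,\ell_r\}$, and the other end $x_k'$ is its exit.
It defines the splitting
\[
(\alpha\phi)_k=w_k(x_k),\qquad(\beta\phi)_k=w_k(x_k').
\]
With $e_k(x)=\re^{\ri\mu_k(x-x_k)}$, we have
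\begin{equation}\label{eqn:transport}
w_k(x)=e_k(x)(\alpha\phi)_k-\frac{\ri\mu_k}{ns}\int_{x_k}^x\re^{\ri\mu_k(x-y)}g_r(y)\dd y.
\end{equation}
The orientation is \emph{$h$-admissible} at $s$ if $|e_k|\leq\re^h$ on $[0,\ell_r]$ for every $k$.
It is \emph{natural} if it is $0$-admissible.
A subscript $0$ on $G,U,E,Z$ refers to the case $V=0$, so that $Z_0=\diag(e_k(x_k'))$.
Let $W=\diag(\|e_k\|_{\mathrm L^2})$.

\begin{lem}\label{lem:Edge}
Fix $h\geq0$.
If $|s|$ is sufficiently large, then every $h$-admissible orientation gives a solvable splitting, with $G,U,E,Z$ holomorphic near $s$.
Moreover,
\begin{gather}
\delta\|G\|+\delta\|E\|+\|U\|+\|Z\|\leq C,\label{eqn:edge1}\\
\delta\|E-E_0\|+\|U-U_0\|+\|Z-Z_0\|\leq C/|\rho|,\label{eqn:edge2}\\
\delta\|UYE\|\asymp\|WYW\|\quad\text{for all }N\times N\text{ matrices }Y.\label{eqn:edge3}
\end{gather}
If $G'$ belongs to another $h$-admissible orientation, then $G'=G+UX'E$ with $\|X'\|\leq C$.
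\end{lem}

\begin{proof}
When $V=0$, equation~\eqref{eqn:transport} gives uniqueness, hence solvability.
Its kernel is bounded by $C/\delta$.
By equations~\eqref{eqn:amplitudes}, for $j<n$,
\[
\|D^jG_0\|\leq C|\rho|^j/\delta,\qquad\|E_0\|\leq C/\delta,\qquad\|D^jU_0v\|\leq C|\rho|^j|Wv|.
\]
As $V$ has order at most $n-2$, it follows that $\|VG_0\|\leq C/|\rho|$.
So, for large $|s|$, the splitting is solvable with
\[
G=G_0(I+VG_0)^{-1},\quad E=E_0(I+VG_0)^{-1},\quad U=U_0-GVU_0,\quad Z=Z_0-EVU_0.
\]
These maps are holomorphic because $(s+\cA,\alpha)$ is.
We also have $\|GVU_0v\|+|EVU_0v|\leq C|Wv|/|\rho|$.
Estimates~\eqref{eqn:edge1} and~\eqref{eqn:edge2} follow.

If $\phi=U_0v$, then $\|D^n\phi\|\leq C|\rho|^n\|\phi\|$.
The interpolation inequality for intermediate derivatives gives $\|D^j\phi\|\leq C|\rho|^j\|\phi\|$, whence $\|w_k\|\leq C\|\phi\|$.
But $w_k=v_ke_k$.
Therefore $\|U_0v\|\asymp|Wv|$, and so $\|Uv\|\asymp|Wv|$.
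By equation~\eqref{eqn:transport},
\begin{equation}\label{eqn:E0}
(E_0f)_k=\pm\frac{\ri\mu_k}{ns}\int_0^{\ell_r}e_k(\ell_r-y)f_r(y)\dd y.
\end{equation}
Thus $E_0^*v$ is the reflected conjugate of $U_0v'$, for a vector $v'$ with $|v_k'|\asymp|v_k|/\delta$.
Hence $\delta\|E^*v\|\asymp|Wv|$.
The last two equivalences prove~\eqref{eqn:edge3}.

Finally, let $\Pi$ be the coordinate projection onto the channels where the two orientations differ.
Then $G'$ is the resolvent for the boundary forms $(I-\Pi)\alpha+\Pi\beta$.
Their characteristic matrix is $I-\Pi+\Pi Z_0+O(1/|\rho|)$.
On those channels, admissibility of the second orientation gives $|e_k(x_k')|\geq\re^{-h}$.
So this matrix has a bounded inverse, and equation~\eqref{eqn:Krein} applies.
\end{proof}

\subsection{The resolvent condition and weak regularity}

Let $\Re s>0$ and $\xi=\Re\mu_k$.
Since $\Re(a_r\xi^n)\geq0$,
\begin{equation}\label{eqn:Immu}
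\Re s\leq|s+a_r\xi^n|=|a_r|\,|\xi^n-\mu_k^n|\leq C\delta\,|\Im\mu_k|.
\end{equation}
Take the principal branch of $\rho$.
Then no $\Im\mu_k$ changes sign in the right half plane.
So the \emph{standard orientation}, in which $x_k=0$ if $\Im\kappa>0$ and $x_k=\ell_r$ if $\Im\kappa<0$, is natural throughout that half plane.
We use it for the rest of this section.
By equations~\eqref{eqn:amplitudes}, the matrices $M_\alpha,M_\beta$ are polynomials in $\rho$, and they do not depend on $V$ or on the lengths.

\begin{defn}
If $\det M_\alpha\not\equiv0$, the \emph{scattering matrix} is the rational function $S=-M_\alpha^{-1}M_\beta$ of $\rho$.
The operator $A$ is \emph{weakly regular} if $S$ exists and is bounded as $\rho\to\infty$.
\end{defn}

By Cramer's rule, weak regularity says that no $N\times N$ minor of $(M_\alpha:M_\beta)$ has greater degree than $\det M_\alpha$.
This is Birkhoff's maximal degree condition, imposed only on the determinant that belongs to the forward direction of time.
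When it holds, the boundary conditions read $\alpha\phi=S\beta\phi$ for large $|s|$, and
\begin{equation}\label{eqn:XS}
M=M_\alpha(I-SZ),\qquad X=(I-SZ)^{-1}S,\qquad(I-SZ)^{-1}=I+XZ.
\end{equation}
For the Laplacian, this is the scattering formalism of quantum graphs~\cite{KS1999}.

\begin{prop}\label{prop:Matrix}
Let $\omega\geq0$.
The following are equivalent, each being required for all $s$ of sufficiently large modulus with $\Re s>\omega$.
\begin{enumerate}
\item[(i)] $s\notin\Sigma$ and $\|R(s)\|\leq C/\Re s$.
\item[(ii)] $A$ is weakly regular, $I-SZ$ is invertible, and $\|(I-SZ)^{-1}\|\leq C(1+\delta/\Re s)$.
\end{enumerate}
\end{prop}

\begin{proof}
Inequality~\eqref{eqn:Immu}, and Young's inequality applied to equation~\eqref{eqn:transport}, give
\[
\|W\|^2\leq C\min\{1,\delta/\Re s\},\qquad\|G\|\leq C\|G_0\|\leq C/\Re s.
\]
By equations~\eqref{eqn:Krein} and~\eqref{eqn:edge3}, statement (i) is therefore equivalent to
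\begin{equation}\label{eqn:WXW}
\det M\neq0\quad\text{and}\quad\|WXW\|\leq C\delta/\Re s.
\end{equation}
This follows from (ii), by equations~\eqref{eqn:XS} and the bound on $W$.

Conversely, assume~\eqref{eqn:WXW}.
We have $\|e_k\|\geq c|\rho|^{-1/2}$, because $|e_k|\geq c$ within distance $1/|\rho|$ of $x_k$.
So, as $s\to+\infty$ along the real axis, $\|X\|\leq C\rho\,\delta/s\leq C$, while $Z\to0$.
The identity $MX=-M_\beta$ then yields
\[
M_\beta=-M_\alpha X(I+ZX)^{-1}.
\]
Since $(M_\alpha:M_\beta)$ has rank $N$, the matrix $M_\alpha$ is invertible for such $s$, and $S=X(I+ZX)^{-1}$ is bounded along the ray.
A rational function that is bounded along one ray is bounded at infinity, so $A$ is weakly regular.

Now let $s$ be complex again.
Each $|e_k|$ is least at $x_k'$, so $|e_k(x_k')|\leq C\|e_k\|$.
Together with~\eqref{eqn:edge2} and $\|W^{-1}\|\leq C|\rho|^{1/2}$, this shows that $ZW^{-1}$ and $W^{-1}Z$ are bounded.
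By equations~\eqref{eqn:XS},
\[
X=S+SZS+S(ZW^{-1})(WXW)(W^{-1}Z)S.
\]
Hence $\|X\|\leq C(1+\delta/\Re s)$, which implies (ii).
\end{proof}

\begin{eg}\label{eg:1}
On $(0,1)$, let $\cA=\partial_x^3+c_1(x)\partial_x+c_0(x)$, with $\phi(0)=\phi(1)=\phi'(1)=0$.
Here $a_1=-\ri$.
The channel $\kappa=\ri$ enters at $0$, and the channels $\kappa=\re^{-\ri\pi/6}$ and $\kappa=\re^{-5\ri\pi/6}$ enter at $1$.
In that order,
\[
S=\begin{pmatrix}0&-1&-1\\\re^{-2\pi\ri/3}&0&0\\\re^{2\pi\ri/3}&0&0\end{pmatrix}.
\]
So the operator is weakly regular, although it is not Birkhoff regular.
We return to it in example~\ref{eg:2}.
\end{eg}

\section{Continuation across the imaginary axis}\label{sec:Continuation}

\emph{Throughout \S\S\ref{sec:Continuation}--\ref{sec:Diag}, we assume condition~\eqref{eqn:Kreiss} with $\omega=0$.}
Then $\Sigma$ lies in the closed left half plane.
It is discrete, being the zero set of the entire function $\det M$ of the Cauchy splitting.

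For large $|s|$, we have $|\mathrm d\mu_k/\mathrm ds|\leq C/\delta$.
So we can fix $h$ such that the standard orientation is $h$-admissible at all large $s$ with $|\Re s|\leq200\,\delta(s)$.
Next fix $\varrho_*\geq2$ so large that $100\,\delta(s)\leq|s|$ for $|s|\geq\varrho_*$, and that $S$ is bounded and the conclusions of lemma~\ref{lem:Edge} and proposition~\ref{prop:Matrix} hold for $|s|\geq\varrho_*/2$.
In the region $|\Re s|\leq2\delta(s)$, the \emph{reference splitting} is the Cauchy splitting if $|s|\leq\varrho_*$, and is that of the standard orientation otherwise.
In this section $X$ refers to the reference splitting.

\begin{prop}\label{prop:Continuation}
There are constants $C,d$ such that, whenever $\eta>0$ and $|\Re s|\leq\eta\leq2\delta(s)$, the disc $\DD(s,20\,\delta(s))$ contains at most $d$ points of $\Sigma$ and, if $s\notin\Sigma$,
\begin{equation}\label{eqn:continuation}
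\|X(s)\|+\delta\|R(s)\|\leq\frac{C\delta}{\eta}\left(1+\frac{\eta}{\dist(s,\Sigma)}\right)^d.
\end{equation}
\end{prop}

The eigenvalues need not be separated from one another.
The proof instead shows that, on the scale $\delta$, the function $X$ is a bounded perturbation of a rational function of bounded degree.
Bounded degree plays a similar role in the proof of the matrix theorem by LeVeque and Trefethen~\cite{LT1984}.

\begin{lem}\label{lem:Local}
Let $K\geq2$.
Suppose that the scalar function $\Delta$ and the $N\times N$ matrix function $P$ are holomorphic and bounded by $K$ on $|z|\leq50$, and that $|\Delta(3)|\geq1/K$.
Put $X=P/\Delta$, and let $z_j$ be the zeros of $\Delta$ in $|z|\leq20$, with multiplicity.
Then there are at most $d$ of these zeros.
If $0<\tau\leq2$, if $\|X\|\leq K/\tau$ on the segment $[2\tau,3\tau]$, and if $\Delta(0)\neq0$, then
\[
\|X(0)\|\leq\frac C\tau\prod_j\left(1+\frac{\tau}{|z_j|}\right).
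\]
The constants $C,d$ depend only on $K$ and $N$.
\end{lem}

\begin{proof}
Jensen's formula on $\DD(3,47)$ bounds the number of zeros.
Let $\chi(z)=\prod_j(z-z_j)$.
By the maximum principle, $|\Delta/\chi|\leq K$.
This quotient has no zeros in $|z|\leq20$, and has modulus at least $23^{-d}/K$ at $z=3$.
Harnack's inequality for $\log(K|\chi/\Delta|)$ gives $|\Delta/\chi|\geq c$ on $|z|\leq10$.
So $\chi X$ is holomorphic and bounded by $C$ there.

Choose $\varrho\in[8,10]$ differing from every $|z_j|$ by at least $1/(d+1)$.
Then $\|X\|\leq C$ on $|z|=\varrho$, so
\[
X_1(z)=\frac1{2\pi\ri}\int_{|\zeta|=\varrho}\frac{X(\zeta)}{\zeta-z}\dd\zeta
\]
is bounded by $C$ on $|z|\leq6$.
The difference $X-X_1$ is the sum of the principal parts of $X$ inside the circle.
Therefore $X_2=\chi(X-X_1)$ is a polynomial of degree less than $d$.
On $[2\tau,3\tau]$, it satisfies
\[
\|X_2\|\leq\frac C\tau\prod_j(|z_j|+3\tau).
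\]
All norms on polynomials of degree less than $d$ are equivalent.
Applying this fact to $z\mapsto X_2(\tau z)$ gives the same bound at $0$, with a constant independent of $\tau$.
It remains to divide by $|\chi(0)|$ and add $\|X_1(0)\|\leq C/\tau$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:Continuation}]
Denote the given point by $s_0$, and put $\delta_0=\delta(s_0)$, $s=s_0+\delta_0z$ and $\tau=\eta/\delta_0$.
On the disc $|z|\leq50$, we use the splitting that is the reference one at $s_0$.
At $z=3$ we have $\Re s\geq\delta_0$, and on $[2\tau,3\tau]$ we have $\Re s\geq\eta$.

If $|s_0|>\varrho_*$, take $\Delta=\det(I-SZ)$ and $P=\operatorname{adj}(I-SZ)S$.
On the disc, $\delta_0/2\leq\delta\leq2\delta_0$ and the standard orientation is $h$-admissible.
So $\Delta$ and $P$ are holomorphic and uniformly bounded.
Proposition~\ref{prop:Matrix} gives $|\Delta(3)|\geq c$, and $\|X\|\leq C/\tau$ on the segment.

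If $|s_0|\leq\varrho_*$, take $\Delta=\det M$ and $P=-\operatorname{adj}(M)M_\beta$.
The upper bounds and $|\Delta(3)|\geq c$ hold by compactness.
On the segment, $\|X\|\leq C\|R-G\|\leq C/\tau$.

In both cases, the zeros of $\Delta$ are the points of $\Sigma$, and lemma~\ref{lem:Local} applies with $K$ independent of $s_0$ and $\eta$.
This gives the count and the bound on $X$.
The bound on $R$ follows from $\delta\|R\|\leq C(1+\|X\|)$.
\end{proof}

\section{Fokas transform pair}\label{sec:Pair}

\subsection{The contour}

Fix $\epsilon\in(0,1]$, and define the open set
\[
\Omega=\{s:\Re s<-\delta(\Im s)\}\cup\bigcup_{p\in\Sigma}\DD(p,\varrho_p),\qquad\varrho_p=\frac{\epsilon+|\Re p|}4.
\]
It contains $\Sigma$ and lies in $\Re s\leq\epsilon/4$.
The triangle inequality gives
\begin{align}
|s-p|\leq\varrho_p&\implies\epsilon+|\Re s|\geq3\varrho_p,\label{eqn:inside}\\
|s-p|\geq\varrho_p&\implies\epsilon+|\Re s|\leq5|s-p|.\label{eqn:outside}
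\end{align}
By~\eqref{eqn:inside}, only finitely many of the discs meet any bounded set.
By~\eqref{eqn:outside} and proposition~\ref{prop:Continuation} with $\eta=\epsilon+|\Re s|$,
\begin{equation}\label{eqn:offOmega}
\|X(s)\|+\delta\|R(s)\|\leq\frac{C\delta}{\epsilon+|\Re s|}\qquad\text{if }s\notin\Omega\text{ and }\Re s\leq\delta(s).
\end{equation}

Let $\mathcal E=\{-a_r\xi^n:\xi\in\RR,\ 1\leq r\leq m\}$, which is a finite union of rays.
The contour is $\Gamma=\Gamma_0\cup\Gamma_a\cup\Gamma_{\mathrm{cuts}}$, where
\[
\Gamma_0=\partial\Omega,\qquad\Gamma_a=\{s\in\Omega\cap\mathcal E:|s|>\varrho_*\},\qquad\Gamma_{\mathrm{cuts}}=\{s\in\Omega:|s|=\varrho_*\}.
\]
Each of its arcs may be oriented in either direction.
Like the contour of~\cite{ABS2022}, it is built from infinite curves, circles about eigenvalues and one large circle.
The essential change is that the radius of each circle now follows the distance of its eigenvalue from the imaginary axis.

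\subsection{The forward and inverse transforms}

If $s\notin\mathcal E$, then no wavenumber is real, so there is exactly one natural orientation, and it is locally constant.
Define a sectionally holomorphic right inverse of $s+\cA$, for $s\notin\Gamma$, by
\[
\Psi(s)=\begin{cases}
R(s)&\text{if }s\notin\Omega,\\
G(s)\text{ of the natural orientation}&\text{if }s\in\Omega,\ |s|>\varrho_*,\\
G(s)\text{ of the Cauchy splitting}&\text{if }s\in\Omega,\ |s|<\varrho_*.
\end{cases}
\]
Each piece extends holomorphically across the adjacent parts of $\Gamma$.

On $\Gamma_0$, let $U,E,Z$ belong to the reference splitting.
On $\Gamma_{\mathrm{cuts}}$, let them belong to the Cauchy splitting.
On $\Gamma_a$, let them belong to the orientation that is natural on the left of the arc.
Each one sided limit of $\Psi$ is the resolvent for some boundary forms.
So, by equation~\eqref{eqn:Krein}, the jump of $\Psi$ has the form
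\begin{equation}\label{eqn:jump}
\Psi_{\mathrm{right}}(s)-\Psi_{\mathrm{left}}(s)=U(s)Y(s)E(s),
\end{equation}
for a unique $N\times N$ matrix $Y(s)$.
Estimate~\eqref{eqn:offOmega}, the last assertion of lemma~\ref{lem:Edge}, and compactness on $\Gamma_{\mathrm{cuts}}$ give
\begin{equation}\label{eqn:Ybound}
1+\|Y\|\leq\frac{C\delta}{\epsilon+|\Re s|}\quad\text{on }\Gamma_0,\qquad\qquad\|Y\|\leq C\quad\text{on }\Gamma_a\cup\Gamma_{\mathrm{cuts}}.
\end{equation}
The transform pair and the norm of $\cK$ are
\begin{gather*}
\cF[f](s)=Y(s)E(s)f,\qquad\qquad\cF^{-1}[F]=\frac1{2\pi\ri}\int_\Gamma U(s)F(s)\dd s,\\
\|F\|_\cK^2=\int_\Gamma|F(s)|^2\frac{\delta(s)}{1+\|Y(s)\|}\,|\mathrm ds|.
\end{gather*}

\subsection{Validity theorem}

\begin{thm}\label{thm:Valid}
The operators $\cF:H\to\cK$ and $\cF^{-1}:\cK\to H$ are bounded, uniformly in $\epsilon$.
For $f\in H$ and $\Re\zeta>\epsilon/4$,
\begin{equation}\label{eqn:valid}
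\cF^{-1}\left[\frac{\cF[f](s)}{\zeta-s}\right]=R(\zeta)f,\qquad\qquad\cF^{-1}[\cF[f]]=f.
\end{equation}
\end{thm}

The proof rests on two lemmata about the measure $\mathrm d\mm=(1+\|Y\|)\,\delta^{-1}|\mathrm ds|$ on $\Gamma$.

\begin{lem}\label{lem:Shell}
For every integer $j\geq0$, the shell $j\leq|s|^{1/n}<j+1$ has $\mm$ measure at most $C$.
\end{lem}

\begin{proof}
In the shell, $\delta\asymp(1+j)^{n-1}$.
The rays $\mathcal E$ and the Lipschitz graph $\Re s=-\delta(\Im s)$ have length at most $C(1+j)^{n-1}$ there.
By~\eqref{eqn:Ybound}, $Y$ is bounded on these parts of $\Gamma$, and on $\Gamma_{\mathrm{cuts}}$.
So together they contribute at most $C$.

The rest of $\Gamma$ lies on circles about eigenvalues.
By~\eqref{eqn:Ybound} and~\eqref{eqn:inside}, the part of $\Gamma_0$ on the circle about $p$ has measure at most $C\cdot2\pi\varrho_p/(3\varrho_p)$, which is a constant.
It remains to count the circles that contribute.
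We have $|\Re s|\leq\delta(s)$ on $\Gamma_0$.
The part of the shell where this inequality holds is covered by a bounded number of discs $\DD(s_0,\delta(s_0))$ with centres in that part.
If the circle about $p$ contains a point $s$ of $\Gamma_0$ in such a disc, then~\eqref{eqn:inside} gives $|s-p|\leq\delta(s)\leq2\delta(s_0)$.
So $p\in\DD(s_0,3\delta(s_0))$, and proposition~\ref{prop:Continuation} allows at most $d$ such points $p$.
\end{proof}

\begin{lem}\label{lem:Bessel}
For all $f\in H$,
\[
\int_\Gamma\left(|\delta Ef|^2+|U^*f|^2\right)\dd\mm\leq C\|f\|^2.
\]
\end{lem}

\begin{proof}
The part $|s|\leq\varrho_*$ has bounded measure, and there the integrand is at most $C\|f\|^2$.
On the rest of $\Gamma$, lemma~\ref{lem:Shell} gives $\int|\rho|^{-2}\dd\mm\leq C$.
By~\eqref{eqn:edge2}, we may therefore replace $E,U$ by $E_0,U_0$.

Fix a channel $k$, and restrict to the part of the contour where it has a given entrance.
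Put $z=1+h/\ell_r\mp\ri\mu_k$, with the upper sign if $x_k=0$.
Admissibility gives $\Re z\geq1$.
By equations~\eqref{eqn:transport} and~\eqref{eqn:E0}, each of $|\delta(E_0f)_k|$ and $|(U_0^*f)_k|$ is at most
\[
C\left|\int_0^{\ell_r}\re^{-zy}g(y)\dd y\right|,
\]
where $g$ is $\re^{(1+h/\ell_r)y}$ times $f_r$, possibly reflected or conjugated.
This integral, as a function of $z$, belongs to the Hardy space $\mathrm H^2$ of the right half plane, with norm at most $C\|f\|$.

Carleson's embedding theorem~\cite[chapter~II]{Gar1981} states the following: if a measure on the right half plane gives mass at most $K\varrho$ to every square of side $\varrho$ based on the imaginary axis, then $\mathrm H^2$ embeds in its $\mathrm L^2$ space with norm at most $C\sqrt K$.
Consider the image of $\mm$ under $s\mapsto z$.
Squares of side less than $1$ have no mass.
Since $|\mu_k|=|\kappa||s|^{1/n}$, the preimage of a square of side $\varrho\geq1$ meets at most $C\varrho$ shells.
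So lemma~\ref{lem:Shell} verifies the hypothesis of Carleson's theorem.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Valid}]
By lemma~\ref{lem:Bessel}, $\|\cF[f]\|_\cK^2\leq\int|\delta Ef|^2\dd\mm\leq C\|f\|^2$.
If $F$ has bounded support, then the Cauchy--Schwarz inequality gives
\[
|\langle\cF^{-1}[F],f\rangle|\leq\|F\|_\cK\left(\int_\Gamma|U^*f|^2\dd\mm\right)^{1/2}\leq C\|F\|_\cK\|f\|.
\]
So the truncated integrals converge in $H$ for every $F\in\cK$, and $\cF^{-1}$ is bounded.

Apply Cauchy's formula in each component of $\DD(0,\varrho)\setminus\Gamma$, and add the results.
By equation~\eqref{eqn:jump}, for large $\varrho$,
\[
R(\zeta)=\frac1{2\pi\ri}\int_{\Gamma\cap\DD(0,\varrho)}\frac{U(s)Y(s)E(s)}{\zeta-s}\dd s+\frac1{2\pi\ri}\int_{|s|=\varrho}\frac{\Psi(s)}{s-\zeta}\dd s.
\]
Estimates~\eqref{eqn:Kreiss},~\eqref{eqn:edge1} and~\eqref{eqn:offOmega} give $\|\Psi(s)\|\leq C/\delta+C/(\epsilon+|\Re s|)$ everywhere.
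So the last integral tends to $0$ as $\varrho\to\infty$, by dominated convergence in the angle.
This proves the first of equations~\eqref{eqn:valid}.

Multiply that equation by $\zeta$, and let $\zeta\to+\infty$.
The left side tends to $\cF^{-1}[\cF[f]]$, by dominated convergence in $\cK$.
The right side tends to $f$, because $A$ is densely defined and $\zeta R(\zeta)$ is bounded.
\end{proof}

\section{Diagonalization and functional calculus}\label{sec:Diag}

\begin{thm}\label{thm:Diag}
The map $g\mapsto g(-A)=\cF^{-1}g\,\cF$ is an algebra homomorphism on the bounded holomorphic functions in $\Re s<\epsilon$.
It extends the rational functional calculus, and $\|g(-A)\|\leq C\sup|g|$.
The operator $-A$ generates the bounded semigroup $T(t)=\cF^{-1}\re^{st}\cF$, and the pair $\cF,\cF^{-1}$ is a bounded Fokas diagonalization of $A$.
\end{thm}

\begin{proof}
The norm bound is immediate from theorem~\ref{thm:Valid}.
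Differentiating equation~\eqref{eqn:valid} in $\zeta$ and using partial fractions, we see that $g(-A)$ has its usual meaning when $g$ is rational.
A general $g$ is the pointwise limit of a uniformly bounded sequence of rational functions $g_j$; take Fej\'er means after a M\"obius map to the disc.
By dominated convergence in $\cK$, the operators $g_j(-A)$ converge strongly to $g(-A)$.
Multiplicativity therefore passes to the limit.

It follows that $T(t)=\cF^{-1}\re^{st}\cF$ is a semigroup, and it is strongly continuous by dominated convergence.
Its Laplace transform is $R(\zeta)$, by equation~\eqref{eqn:valid}.
So its generator is $-A$, and it does not depend on $\epsilon$.
Since $\|T(t)\|\leq C\re^{\epsilon t}$ for every $\epsilon\in(0,1]$, it is bounded.

It remains to check part (iii) of definition~\ref{defn:Fokas}.
Applying $\beta$ to the identity $\phi=G(s+\cA)\phi+U\alpha\phi$, we obtain
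\[
\cR[\phi](s)=YE(s+\cA)\phi=Y(\beta\phi-Z\alpha\phi),
\]
which involves only boundary values.
The inverse transform of expression~\eqref{eqn:parts} is
\[
T(t)q(0)-q(t)+\int_0^tT(t-\tau)\bigl(q'(\tau)+Aq(\tau)\bigr)\dd\tau.
\]
This vanishes, because the integrand is the derivative of $T(t-\tau)q(\tau)$.
\end{proof}

\section{Fokas transform method and wellposedness}\label{sec:Method}

We now drop the standing assumption of~\S\ref{sec:Continuation}.

\subsection{The main theorems}

\begin{proof}[Proof of theorem~\ref{thm:Sharp}]
The operator $A+\omega$ again has the form~\eqref{eqn:formal}, and it satisfies condition~\eqref{eqn:Kreiss} with abscissa $0$.
A diagonalization of $A+\omega$ gives one of $A$ by translation of the contour.
So we may assume $\omega=0$.
Theorem~\ref{thm:Diag} then gives everything except the energy inequality.

For that, we use the quotient construction of dilation theory, as in Sarason~\cite{Sar1965}.
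Let $\mathcal M\subset\cK$ be the closed span of the functions $\re^{st}\cF[f]$, for $t\geq0$ and $f\in H$.
It is invariant under multiplication by $\re^{st}$.
By the semigroup property, $\cF^{-1}[\re^{st}F]=T(t)\cF^{-1}[F]$ for all $F\in\mathcal M$.
Define
\[
\|f\|_\epsilon=\inf\{\|F\|_\cK:F\in\mathcal M,\ \cF^{-1}[F]=f\}.
\]
This is the norm of a quotient of a Hilbert space, so it comes from an inner product.
By theorem~\ref{thm:Valid}, $c\|f\|\leq\|f\|_\epsilon\leq C\|f\|$.
Since $|\re^{st}|\leq\re^{\epsilon t}$ on $\Gamma$, we have $\|T(t)f\|_\epsilon\leq\re^{\epsilon t}\|f\|_\epsilon$.

Write $\|f\|_\epsilon^2=\langle P_\epsilon f,f\rangle$, and let $P$ be a weak operator limit of $P_\epsilon$ along a sequence $\epsilon\to0$.
Then $\langle f,g\rangle_*=\langle Pf,g\rangle$ is an equivalent inner product in which every $T(t)$ is a contraction.
Differentiation at $t=0$ gives inequality~\eqref{eqn:energy}.
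\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Main}]
The Laplace transform shows that (a) implies (b).
Statements (b) and (c) are equivalent by proposition~\ref{prop:Matrix}, since the abscissa may be increased freely.
By theorem~\ref{thm:Sharp}, (b) implies (a), (d) and (e).

If (e) holds, then $\|(s+A)\phi\|_*\geq(\Re s-\omega)\|\phi\|_*$.
Injectivity implies invertibility by~\S\ref{ssec:Split}, so (b) follows.

Finally, suppose that (d) holds, with contour in $\Re s\leq\omega$.
Put $T(t)=\cF^{-1}\re^{st}\cF$, so that $\|T(t)\|\leq C\re^{\omega t}$.
Equation~\eqref{eqn:remainder}, for the constant function $q=\phi\in\Phi_\BB$, reads
\[
T(t)\phi-\phi+\int_0^tT(\tau)A\phi\dd\tau=0.
\]
Its Laplace transform gives $\phi=\int_0^\infty\re^{-\zeta t}T(t)(\zeta+A)\phi\dd t$ for $\Re\zeta>\omega$.
Hence $(\Re\zeta-\omega)\|\phi\|\leq C\|(\zeta+A)\phi\|$, and (b) follows as before.
\end{proof}

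\begin{eg}\label{eg:2}
In example~\ref{eg:1}, write $Z_0=\diag(z_1,z_2,z_3)$.
For $\Re s>0$, we have $z_1=\re^{-\rho}$ and $|z_2|,|z_3|\leq1$.
So
\[
\det(I-SZ)=1+z_1\bigl(\re^{-2\pi\ri/3}z_2+\re^{2\pi\ri/3}z_3\bigr)+O(1/|\rho|)\longrightarrow1
\]
as $s\to\infty$ in the right half plane, and condition (c) holds.
For all bounded complex $c_0,c_1$, the problem therefore has an energy, a bounded functional calculus, and a transform expansion that converges in $\mathrm L^2$ for every $\mathrm L^2$ datum.
\end{eg}

\subsection{Spectral consequences}

\begin{cor}\label{cor:Growth}
If IIVP~\eqref{eqn:IIVP} is wellposed and $\omega_1>\sup\{\Re p:p\in\Sigma\}$, then $\|T(t)\|\leq C\re^{\omega_1t}$.
\end{cor}

\begin{proof}
After a translation, condition~\eqref{eqn:Kreiss} holds with $\omega=0$, and we may assume $\omega_1<0$.
In the strip $\omega_1\leq\Re s\leq1$, the distance to $\Sigma$ is bounded below.
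So estimate~\eqref{eqn:continuation}, with $\eta=1+|\omega_1|$, bounds $R(s)$ in the strip for large $|s|$.
Continuity bounds it in the rest of the strip.
Hence condition~\eqref{eqn:Kreiss} holds with abscissa $\omega_1$, and theorem~\ref{thm:Sharp} applies.
\end{proof}

\begin{cor}\label{cor:Similar}
Suppose that every $a_r$ is imaginary, and let $L=-\ri A$.
Then $L$ is similar to a selfadjoint operator if and only if its spectrum is real and $\|(z-L)^{-1}\|\leq C/|\Im z|$ for all nonreal $z$.
\end{cor}

\begin{proof}
Necessity is clear.
Conversely, theorem~\ref{thm:Sharp} applies with $\omega=0$ to both $A$ and $-A$, so $\ri L$ generates a bounded group.
A bounded group on a Hilbert space is similar to a unitary group~\cite{SzN1947}, and Stone's theorem completes the proof.
\end{proof}

\section{Explicit criteria}\label{sec:Explicit}

\subsection{Propagating channels}

Assume that $A$ is weakly regular, and use the standard orientation.
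For each sign $\pm$, call the channel $(r,\kappa)$ \emph{propagating} if $\kappa\re^{\pm\ri\pi/2n}$ is real.
These are the channels with real wavenumber at $s=\pm\ri\xi^n$, for $\xi>0$.
Let $\cS_\pm(\xi)$ be the square submatrix of $S$ on these channels, evaluated at $\rho=\re^{\pm\ri\pi/2n}\xi$.
If there are no such channels, then conditions on $\cS_\pm$ are void.

We identify a vector in $\CC^m$ with the diagonal matrix that multiplies each propagating channel of edge $r$ by the $r$th entry.
Put $\Lambda_r=|a_r|^{-1/n}\ell_r$, and
\[
\cN_\pm(\xi,\eta)=I-\cS_\pm(\xi)\,\re^{-(\eta\pm\ri\xi)\Lambda}.
\]

\begin{thm}\label{thm:Explicit}
Suppose that $A$ is weakly regular.
\begin{enumerate}
\item[(i)] If every $\Re a_r>0$, then IIVP~\eqref{eqn:IIVP} is wellposed.
\item[(ii)] Let $V=0$, and fix the coefficients of $\BB$.
If, for some $\xi_0$ and both signs,
\begin{equation}\label{eqn:power}
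\sup\left\{\bigl\|(\cS_\pm(\xi)\re^{\ri\theta})^j\bigr\|:\ \xi\geq\xi_0,\ \theta\in\RR^m,\ 0\leq j\leq\xi^{n-1}\right\}<\infty,
\end{equation}
then the problem is wellposed for all lengths.
Otherwise, it is wellposed only for a meagre set of lengths in $(0,\infty)^m$.
\item[(iii)] Let $n=2$, let $V$ be arbitrary, and let $\Lambda_1,\ldots,\Lambda_m$ be rationally independent.
Then the problem is wellposed if and only if, for both signs, the powers $(\cS_\pm(\infty)\re^{\ri\theta})^j$ are bounded uniformly in $\theta\in\RR^m$ and $j\geq0$.
\end{enumerate}
\end{thm}

The range of $j$ in condition~\eqref{eqn:power} has a physical meaning.
A wave of wavenumber $\xi$ has group velocity of order $\xi^{n-1}$, so it is scattered about that many times in unit time.
The proof requires two lemmata.

\begin{lem}\label{lem:Reduced}
Suppose that $A$ is weakly regular, and that $V=0$ or $n=2$.
Then IIVP~\eqref{eqn:IIVP} is wellposed if and only if, for some $K$ and both signs,
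\begin{equation}\label{eqn:reduced}
\varsigma(\cN_\pm(\xi,\eta))\geq K^{-1}\min\{1,\eta\}\qquad\text{whenever }\xi\geq K\text{ and }\eta\geq K\xi^{1-n}.
\end{equation}
The existence of such $K$ is unaffected by changing $\cN_\pm$ by $O(\xi^{1-n}+\xi^{-1}\min\{1,\eta\})$.
\end{lem}

\begin{proof}
The function $\varsigma$ is Lipschitz.
On the range in~\eqref{eqn:reduced}, the stated change is at most $CK^{-1}\min\{1,\eta\}$.
So a lower bound that holds with one constant survives the change on the range defined by a much larger constant.
This proves the last assertion.

Parametrize the right half plane by $\rho=\re^{\pm\ri\pi/2n}(\xi\mp\ri\eta)$, with $0<\eta\leq\xi\tan(\pi/2n)$.
For $\xi\geq1$, we have $\delta\asymp\xi^{n-1}$ and $\Re s\asymp\xi^{n-1}\eta$.
So condition (c) of theorem~\ref{thm:Main} is~\eqref{eqn:reduced}, in this sector, with $I-SZ$ in place of $\cN_\pm$.
By~\eqref{eqn:edge2} and~\eqref{eqn:Immu}, there is $\eta_1$ such that both matrices are within $1/2$ of $I$ when $\eta\geq\eta_1$ and $\xi$ is large.

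Let $\eta\leq\eta_1$.
On the propagating channels, $Z_0=\re^{-(\eta\pm\ri\xi)\Lambda}$, and its other entries are $O(\re^{-c\xi})$.
Under either hypothesis, $Z-Z_0=O(\xi^{1-n})$.
Since $S$ is rational and bounded at infinity, it differs from its value at $\eta=0$ by $O(\eta\xi^{-2})$.
Up to a permitted change, $I-SZ$ is therefore a bounded block triangular matrix with diagonal blocks $\cN_\pm$ and $I$.
The least singular value of such a matrix is comparable to that of $\cN_\pm$.
\end{proof}

The next lemma is in the spirit of the Hale--Silkowski test for difference equations with several delays~\cite{HV1993}.

\begin{lem}\label{lem:Torus}
Let $\cS$ be a constant matrix on the propagating channels, let $\eta_0\geq0$, and put $\bar\Lambda=\max_r\Lambda_r$.
Suppose that $\varsigma(I-\cS\re^{\ri\theta-\eta\Lambda})\geq K^{-1}\min\{1,\eta\}$ for all $\theta\in\RR^m$ and $\eta>\eta_0$.
Then $\|(\cS\re^{\ri\theta})^j\|\leq C\re^{j\eta_0\bar\Lambda}$ for all $\theta$ and $j\geq0$, where $C$ depends only on $K$, $N$ and $\bar\Lambda$.
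\end{lem}

\begin{proof}
Adding the same number to all entries of $\theta$ shows that $\cS\re^{\ri\theta-\eta\Lambda}$ has no eigenvalue of modulus $1$.
Its spectral radius is continuous and tends to $0$ as $\eta\to\infty$, so it is less than $1$ for all $\eta>\eta_0$.
For fixed $\eta$, compactness shows that the Neumann series for $(I-\cS z)^{-1}$ converges uniformly on the torus $|z_r|=\re^{-\eta\Lambda_r}$.
By the maximum principle, it converges on the polydisc $|z_r|\leq\re^{-\eta\Lambda_r}$, where its sum is bounded by $K/\min\{1,\eta\}$.

Put $P=\re^{-\eta_0\bar\Lambda}\cS\re^{\ri\theta}$.
For $0<|\zeta|<1$, choose $\eta$ with $|\zeta|=\re^{-(\eta-\eta_0)\bar\Lambda}$.
Then $1-|\zeta|\leq\min\{1,\eta\bar\Lambda\}$, so $\|(I-\zeta P)^{-1}\|\leq C/(1-|\zeta|)$.
The Kreiss matrix theorem~\cite{LT1984} states that such a bound, for a matrix of size at most $N$, implies $\|P^j\|\leq2\re NC$ for all $j$.
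\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Explicit}]
(i) No wavenumber is real when $\Re s\geq0$ and $s\neq0$.
By homogeneity, $|\Im\mu_k|\geq c|\rho|$ there.
So $Z\to0$ uniformly as $s\to\infty$, and condition (c) holds.

(ii) Assume~\eqref{eqn:power}.
Splitting a power into blocks of length $\lfloor\xi^{n-1}\rfloor$, and using the maximum principle, we find that $\|(\cS_\pm(\xi)z)^j\|\leq C\exp(Cj\xi^{1-n})$ for all $j$ and all $z$ in the closed unit polydisc.
Write $\re^{-(\eta\pm\ri\xi)\Lambda}=\re^{-\eta\min\Lambda_r}z$.
If $\eta\geq K\xi^{1-n}$ with $K$ large, then the Neumann series gives $\|\cN_\pm^{-1}\|\leq C(1+1/\eta)$.
So~\eqref{eqn:reduced} holds.

Conversely, for each integer $K$, the set of lengths that satisfy~\eqref{eqn:reduced} is closed.
If the wellposed lengths are not meagre, then one of these sets contains a neighbourhood of some $\ell^0$, with corresponding vector $\Lambda^0$.
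For large $\xi$ and any $\theta$, that neighbourhood contains $\ell=\ell^0+O(1/\xi)$ with $\re^{\mp\ri\xi\Lambda}=\re^{\ri\theta}$.
Then $\re^{-\eta\Lambda}-\re^{-\eta\Lambda^0}=O(\xi^{-1}\min\{1,\eta\})$.
So, for all large $\xi$, the hypothesis of lemma~\ref{lem:Torus} holds for $\cS_\pm(\xi)$ and $\Lambda^0$, with constant $2K$ and $\eta_0=K\xi^{1-n}$.
Its conclusion implies~\eqref{eqn:power}.

(iii) Since $\cS_\pm(\xi)=\cS_\pm(\infty)+O(1/\xi)$ and $n=2$, we may use $\cS_\pm(\infty)$ in~\eqref{eqn:reduced}.
Sufficiency follows as in (ii).
For necessity, fix $\eta>0$ and $\theta$.
By Kronecker's theorem, there is a sequence $\xi\to\infty$ along which $\re^{\mp\ri\xi\Lambda}\to\re^{\ri\theta}$.
So lemma~\ref{lem:Torus} applies with $\eta_0=0$.
\end{proof}

\subsection{An arithmetic obstruction}

The meagre set in theorem~\ref{thm:Explicit} can be dense.
For real $b\neq0$, consider the Airy equation on two coupled loops:
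\begin{equation}\label{eqn:Airy}
\begin{gathered}
\partial_tq_r+\partial_x^3q_r=0\quad\text{on }(0,\ell_r),\qquad[q_r]=[\partial_xq_r]=0,\qquad r=1,2,\\
[\partial_x^2q_1]=b\,\partial_xq_2(0),\qquad[\partial_x^2q_2]=-b\,\partial_xq_1(0).
\end{gathered}
\end{equation}
Here $[f]=f(\ell_r)-f(0)$ for a function $f$ on edge $r$.
Define
\[
\vartheta=\frac{\ell_2}{\ell_1},\qquad\nu(\vartheta)=\liminf_{j\to\infty}\,j\dist(j\vartheta,\ZZ),\qquad b_0=\frac{|b|\sqrt{\ell_1\ell_2}}{6\pi^2}.
\]

\begin{thm}\label{thm:Airy}
The operator of problem~\eqref{eqn:Airy} is weakly regular.
The problem is wellposed if $\nu(\vartheta)>b_0$, and is illposed if $\nu(\vartheta)<b_0$.
In particular, when $\ell_1\ell_2=1$ and $b=24$, it is wellposed if and only if $\vartheta$ is irrational and its continued fraction ends in $1,1,1,\ldots$.
\end{thm}

In the last case, the wellposed values of $\ell_1$ form a countable dense subset of $(0,\infty)$.
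So no finite system of algebraic conditions, such as Birkhoff's, can characterize wellposedness on networks.
The constant $\nu$ is known to govern the spectral gaps of certain periodic quantum graphs~\cite{ET2017}; here it decides whether the evolution exists.

\begin{proof}
\emph{The scattering matrix.}
Let $\mathsf b=\left(\begin{smallmatrix}0&b\\-b&0\end{smallmatrix}\right)$.
By equations~\eqref{eqn:amplitudes}, the boundary conditions are equivalent to
\[
[w_k]=-\frac{\ri}{3\mu_k^2}\sum_{k'=(r',\kappa')}\mathsf b_{rr'}\,\mu_{k'}w_{k'}(0)\qquad\text{for all }k=(r,\kappa).
\]
The left side is $\pm(\alpha\phi-\beta\phi)_k$, and the coefficients on the right are $O(1/|\rho|)$.
So $S=I+O(1/|\rho|)$, which gives weak regularity.
For each sign, each edge has one propagating channel, with wavenumber $\pm\xi$ and entrance $\ell_r$.
Hence
\[
\cS_\pm(\xi)=I\mp\frac{\ri}{3\xi}\mathsf b+O(\xi^{-2}).
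\]
Up to the error permitted in lemma~\ref{lem:Reduced}, $\cN_-$ is the conjugate of $\cN_+$, so we treat only $\cN_+$.
Inequality~\eqref{eqn:reduced} is clear for $\eta\geq1$ and large $\xi$.
For $\eta\leq1$, put $\lambda=\xi-\ri\eta$ and multiply $\cN_+$ on the right by $\re^{\ri\lambda\Lambda}$.
This shows that we may replace $\cN_+$ in~\eqref{eqn:reduced} by
\[
P=\diag(z_1,z_2)+\frac{\ri}{3\xi}\mathsf b,\qquad z_r=\re^{\ri\lambda\ell_r}-1.
\]

\emph{Double resonance.}
Let $\xi_1=2\pi j/\ell_1$ and $\xi_2=2\pi j'/\ell_2$, for integers $j,j'$.
If $\lambda-\xi_1$ and $\lambda-\xi_2$ are both $O(1/\xi)$, then Taylor expansion gives
\begin{equation}\label{eqn:resonance}
P=\ri\Lambda^{1/2}(\lambda I-\Xi)\Lambda^{1/2}+O(\xi^{-2}),\qquad\Xi=\frac{\xi_1+\xi_2}2I+\begin{pmatrix}u&-v\\v&-u\end{pmatrix},
\end{equation}
where
\[
u=\frac{\xi_1-\xi_2}2,\qquad v=\frac{b}{3\xi_1\sqrt{\ell_1\ell_2}},\qquad\left|\frac uv\right|=\frac{j\,|j\vartheta-j'|}{b_0}.
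\]

\emph{Illposedness.}
If $\nu(\vartheta)<b_0$, then there are pairs $j,j'$ with $j\to\infty$ and $|u/v|\leq c<1$.
For each, let $\lambda=\frac12(\xi_1+\xi_2)-\ri\sqrt{v^2-u^2}$, which is an eigenvalue of $\Xi$.
Then $|\lambda-\xi_r|=|v|$, so~\eqref{eqn:resonance} gives $\varsigma(P)=O(\xi^{-2})$.
But $\eta\asymp1/\xi$, so~\eqref{eqn:reduced} fails.

\emph{Wellposedness.}
Let $\nu(\vartheta)>b_0$, let $\xi$ be large, and let $\xi^{-2}\leq\eta\leq1$.
Suppose first that $|z_2|\geq K_1/\xi$, for a large constant $K_1$ to be chosen.
The Schur complement of the entry $z_2$ in $P$ is $z_1-\gamma$, where $\gamma=b^2/(9\xi^2z_2)$.
From $|1+z_2|=\re^{\eta\ell_2}$ we obtain $\Re z_2\leq C\eta$.
Therefore
\[
\Re\gamma=\frac{b^2\Re z_2}{9\xi^2|z_2|^2}\leq\frac{C\eta}{K_1^2},\qquad|\gamma|^2\leq\frac{C}{K_1^2\xi^2}\leq\frac{C\eta}{K_1^2}.
\]
Since $|1+\gamma|\leq1+\Re\gamma+|\gamma|^2/2$, we can fix $K_1$ so that
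\[
|z_1-\gamma|\geq|1+z_1|-|1+\gamma|\geq\ell_1\eta/2.
\]
Also $|z_2|\geq\ell_2\eta$, and the off diagonal entries of $P$ are $O(|z_2|)$.
Gaussian elimination now gives $\varsigma(P)\geq c\eta$.
The case $|z_1|\geq K_1/\xi$ is symmetric.

In the remaining case, both $|z_r|<K_1/\xi$, so~\eqref{eqn:resonance} holds for suitable $j,j'$.
As $j$ is large, the hypothesis gives $|v/u|\leq c<1$.
The matrix $\Xi$ is selfadjoint in the inner product with Gram matrix $\left(\begin{smallmatrix}1&-v/u\\-v/u&1\end{smallmatrix}\right)$, which is uniformly equivalent to the usual one.
Hence $\varsigma(P)\geq c\eta-C\xi^{-2}$.
This proves~\eqref{eqn:reduced} for large $K$.

\emph{The special case.}
By the theorems of Hurwitz and Markov~\cite[chapter~II]{Cas1957}, $\nu(\vartheta)=1/\sqrt5$ if the continued fraction of $\vartheta$ ends in $1,1,1,\ldots$, and $\nu(\vartheta)\leq1/\sqrt8$ for every other $\vartheta$.
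The value $b_0=4/\pi^2$ lies strictly between these two numbers.
\end{proof}

\section{Conclusion}

For the problems studied here, wellposedness in $\mathrm L^2$, the Fokas transform method with bounded transforms, and the energy method have exactly the same range, and that range is described by one matrix inequality.
The construction also explains why a diagonalization with a remainder is enough.
The pair $\cF,\cF^{-1}$ exhibits the semigroup as a compression of multiplication by $\re^{st}$, and such a representation does not require the eigenfunctions to be complete.

\subsection{Open problems}

\subsubsection{Other classes of networks}
We have assumed that all edges are finite and carry equations of the same order.
This gives a single scale $\delta$, on which only boundedly many eigenvalues are visible.
With different orders, several scales appear, and proposition~\ref{prop:Continuation} would need a replacement.
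Our proof does not cover that case, nor half line edges or nonlocal conditions.

\subsubsection{Weaker notions of wellposedness}
A problem that fails condition (c) may still have solutions for smooth data, with a loss of derivatives.
We have not characterized that weaker property, nor the pointwise inversion assumption of~\cite{ABS2022}.
It would be of interest to compute the exact loss from the growth of $(I-SZ)^{-1}$.

\end{document}
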